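\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\title{Self-similar asymptotics for fourth order\\ cross-diffusion systems of gradient flow type}
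\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of finite mass solutions to degenerate fourth order cross-diffusion systems on $\R^d$, including multi-component Cahn--Hilliard systems. If the free energy density is uniformly convex, or if the solution eventually becomes small, then the energy decays at the exact rate $t^{-d/(d+2)}$, and the rescaled solution converges to a single self-similar profile. The dimension, the number of species and the coupling strength are arbitrary, although profiles of equal masses and energy can form continua. The essential estimate bounds the flux through vacuum regions linearly by the dissipation. For the scalar Cahn--Hilliard equation with mobility $u(1-u)$ and quartic double well, we deduce that all finite mass solutions dissolve and approach a Barenblatt solution.
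\end{abstract}

\section{Introduction}
We consider densities $u:\R_{\ge0}\times\R^d\to S\subset\R^n_{\ge0}$ of $n$ species with finite masses that evolve according to
\begin{equation}\label{eq:pde}
\partial_tu=\dv\big(\M(u)\nabla\mu\big),\qquad \mu=\nabla_zf(\nabla u,u)-\dv\nabla_pf(\nabla u,u).
\end{equation}
The mobility matrix $\M$ degenerates on the boundary of the value space $S$. System \eqref{eq:pde} is the gradient flow of the free energy
\[
\E(u)=\int_{\R^d}f(\nabla u,u)\dd x
\]
in the transport metric induced by $\M$. The guiding example is the multi-component Cahn--Hilliard system \cite{EG}, in which
\begin{equation}\label{eq:CH}
f(p,z)=\tfrac12\,p:\Gamma p+\Psi(z),\qquad \M(z)=\operatorname{diag}(z)-zz^{\mathrm T}.
\end{equation}

Matthes and Zinsl \cite{MZ} constructed solutions by minimizing movements for $d=1$, diagonal $\M$ and convex $f$. Their result on long times is the bound $\E(u(t))\le Ct^{-\beta}$ for $\beta<\frac4{15}$. They expected it to be far from optimal. They also doubted that the gradient flow structure alone could give much more, since geodesic semi-convexity is typically not available for systems \cite{ZM}.

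We show that the equation and its energy inequality suffice to identify the leading order asymptotics. The energy decays exactly like $t^{-d/(d+2)}$, and $u$ approaches \emph{one} self-similar solution of the Busenberg--Travis system
\begin{equation}\label{eq:BT}
c_j\,\partial_tu_j=\dv\big(u_j\nabla(Au)_j\big),\qquad j=1,\dots,n.
\end{equation}
Here $A=\nabla_z^2f(0,0)$, and $1/c_j$ is the slope of the $j$th mobility at zero. The same convergence holds for the solutions of \eqref{eq:BT} itself, for every symmetric positive definite $A$.

For scalar equations, convergence to self-similarity is classical: see \cite{CT00,Otto} for the porous medium equation and \cite{CT02,MMS} for the thin film equation with linear mobility. Stability of the profile for a thin film equation with gravity is studied in \cite{GI}. The results that we know for systems with compactly supported profiles concern two species and second order. Beck, Matthes and Zizza \cite{BMZ} and Matthes and Parsch \cite{MP} prove exponential equilibration for small coupling. System \eqref{eq:BT} with $n=2$ and the coefficients of the thin film Muskat problem is treated by Lauren\c{c}ot and Matioc \cite{LM17} for $d=1$, and by Ait Hammou Oulhaj, Canc\`es, Chainais-Hillairet and Lauren\c{c}ot \cite{ACCL} for $d=2$. Both papers classify all profiles and find that each level of the Lyapunov functional contains at most two of them.

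That argument cannot work in general. In every dimension there are systems with curves of profiles along which all masses and the Lyapunov functional are constant, see Remark~\ref{rem:cont}. A species may split into several droplets or shells, and a solution could keep moving mass between them forever. Finite dissipation does not obviously prevent this, because it only makes the flux \emph{square} integrable in time.

Our proof excludes such a drift in three steps.
\begin{itemize}
\item Every profile consists of finitely many parabolic pieces. This follows from a monotonicity formula in the spirit of Weiss \cite{Weiss}.
\item Where a species is asymptotically absent and feels a non-zero force, its flux is bounded by the dissipation itself, and not only by its square root. This \emph{barrier estimate} is the main new tool. It is proven by a stopping time argument of the kind used in partial regularity theory \cite{CKN}, and it needs neither continuity of $u$ nor a comparison principle.
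\item Near a Baire generic point of the $\omega$-limit set, the masses between barriers determine the profile. Freezing coordinates at a well chosen limit point is reminiscent of the theory of products of projections \cite{AA}.
\end{itemize}
Convexity of $f$ is essentially needed only near the origin. The method therefore also applies to multi-well potentials, which were excluded in \cite{MZ}.

\section{Notations, hypotheses and results}
\subsection{Notations}
Gradients of $\R^n$-valued functions are $n\times d$ matrices, and $\dv$ acts on rows. We write $\xi_u=(\nabla u,u)$. Spatial integrals and the norms $\|\cdot\|_q$ are taken over $\R^d$ unless stated otherwise. The constant $C$ may change from line to line. It may depend on the solution, but not on time. We use the convention $0/0=0$.

\subsection{Hypotheses on the mobility matrix}
We admit the decoupled mobilities of \cite{MZ}, and the Onsager matrix on the Gibbs simplex with the majority component eliminated.
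\begin{enumerate}[(M1)]
\item $S=\prod_j[0,S_j]$ and $\M(z)=\operatorname{diag}(m_j(z_j))$. Each $m_j\in C^2([0,S_j])$ is concave, positive in $(0,S_j)$, and zero at both end points.
\item $S=\{z\in\R^n_{\ge0}:\sum_jz_j\le1\}$ and $\M(z)=\operatorname{diag}(z)-zz^{\mathrm T}$.
\end{enumerate}
The index $j$ always runs from $1$ to $n$, and $e_j$ is the $j$th unit vector. In case (M1), the index $a$ has the same range, and we put $q_a(z)=e_a$. In case (M2), $a$ runs from $0$ to $n$, and we put $S_a=1$ and
\[
m_j(\sigma)=\sigma,\quad q_j(z)=e_j-z,\qquad e_0=(1,\dots,1),\quad m_0(\sigma)=1-\sigma,\quad q_0(z)=z.
\]
Write $z_a=e_a\cdot z$, and $J_a=e_a^{\mathrm T}J$ for a matrix $J$. In both cases,
\begin{equation}\label{eq:M}
\M(z)e_a=m_a(z_a)\,q_a(z),\qquad \sum_aq_a(z)\,e_a^{\mathrm T}=\mathrm{Id},
\end{equation}
and the zeros of $m_a$ are simple. Let $c_j=1/m_j'(0)$, $c=(c_1,\dots,c_n)$ and $c_0=0$. By concavity, $c_jm_j(\sigma)\le\sigma$.

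\subsection{Hypotheses on the free energy}
\begin{assumption}\label{ass:f}
The density $f\in C^3(\R^{n\times d}\times S)$ has the following properties.
\begin{enumerate}[(i)]
\item $f(0)=0$ and $\nabla f(0)=0$.
\item $\nabla^2f$ is bounded, and $\nabla_p^2f$ is uniformly positive definite.
\item $\nabla^2f(0)$ is positive definite.
\end{enumerate}
\end{assumption}
We set $A=\nabla_z^2f(0)$. Distinguishing small and large $\xi$, one finds $\lambda>0$ and $C_f\ge0$ with
\begin{gather}
|\nabla^2f(\xi)-\nabla^2f(0)|\le C\min(1,|\xi|),\label{eq:f1}\\
\nabla^2f(\xi)[(\pi,\zeta),(\pi,\zeta)]\ge\lambda(|\pi|^2+|\zeta|^2)-C_f|\xi||\zeta|^2.\label{eq:f2}
\end{gather}
If $f$ is uniformly convex, we take $C_f=0$.

\begin{remark}[Examples]
Every uniformly convex density admitted in \cite{MZ} satisfies Assumption~\ref{ass:f}. So does \eqref{eq:CH}, for positive definite $\Gamma$ and any $\Psi\in C^3(S)$ with $\nabla^2\Psi(0)>0$, after subtraction of an affine function. For $d=1$, the energy and the masses bound $\|u\|_\infty$. Hence (M1) then also covers linear mobilities, as in the two-layer film with gravity and capillarity \cite{LM14}.
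\end{remark}

\subsection{Summary of results}
\begin{definition}[Dissipative solution]\label{def:sol}
A map $u:\R_{\ge0}\times\R^d\to S$, weakly continuous in $L^2$ with respect to time, is a \emph{dissipative solution} to \eqref{eq:pde} if:
\begin{enumerate}[(a)]
\item $u\in L^\infty(\R_{\ge0};H^1)\cap L^2_{\rm loc}(\R_{\ge0};H^2)$ and $\int(1+|x|^2)|u(0)|\dd x<\infty$.
\item $\partial_tu+\dv J=0$ in distributions, with a square integrable flux $J$ that satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:flux}
\int J:\varphi\dd x=\int\mu\cdot\dv\big(\M(u)\varphi\big)\dd x\qquad\text{for all }\varphi\in C_c^\infty(\R^d;\R^{n\times d}).
\end{equation}
\item With $\act=\sum_a|J_a|^2/m_a(u_a)$, the dissipation $D=\int\act\dd x$ lies in $L^1(\R_{\ge0})$, and
\begin{equation}\label{eq:EI}
\E(u(t_2))+\int_{t_1}^{t_2}D\dd t\le\E(u(t_1))\qquad\text{for a.e.\ $t_1$ and all $t_2>t_1$.}
\end{equation}
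\end{enumerate}
\end{definition}
Dissipative solutions exist for all data of finite energy, mass and second moment, and the solutions constructed in \cite{MZ} for finite mass are dissipative. Both facts are verified in the Appendix. We always assume that every species has positive mass.

\begin{definition}[Profile]
A \emph{profile} is a function $U\in (L^1\cap H^1)(\R^d;\R^n_{\ge0})$ with
\[
U_j\,\nabla\big((AU)_j+c_jV\big)=0\quad\text{a.e.\ for all $j$,}\qquad\text{where }V(y)=\tfrac12|y|^2.
\]
\end{definition}
Let $L(t)=(1+(d+2)t)^{1/(d+2)}$. For each profile, $L^{-d}U(x/L)$ solves \eqref{eq:BT}. Our main result is the following.

\begin{thm}[Self-similar asymptotics]\label{thm:main}
There is a $\delta_0>0$, depending only on $d$, $S$ and $f$, with the following property. Let $u$ be a dissipative solution to \eqref{eq:pde}, and assume that
\begin{equation}\label{eq:alt}
f\text{ is uniformly convex,}\qquad\text{or}\qquad\limsup_{t\to\infty}\|u(t)\|_2<\delta_0.
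\end{equation}
Then there is a profile $U$ with the same masses as $u$ such that, as $t\to\infty$,
\begin{equation}\label{eq:conv}
L(t)^d\,u\big(t,L(t)\,\cdot\,\big)\to U\ \text{ in }L^1\cap L^2,\qquad L(t)^d\,\E(u(t))\to\frac12\int U\cdot AU\dd y>0.
\end{equation}
The profile has compact support, consists of finitely many parabolic pieces, and is radial if $d\ge2$.
\end{thm}
For $d=1$, the exact decay exponent is thus $\frac13$. The second alternative in \eqref{eq:alt} is necessary for \eqref{eq:conv}. It holds whenever the total mass is small, however large the energy is, since $\|u\|_2^2\le C\|u\|_1$.

\begin{thm}[Second order systems]\label{thm:BT}
Let $A$ be symmetric positive definite and all $c_j>0$. Let $u\ge0$ be a distributional solution to \eqref{eq:BT}, weakly continuous in $L^2$, with $\int(1+|x|^2)|u(0)|\dd x<\infty$ and
\[
u\in L^\infty(\R_{\ge0};L^2)\cap L^2_{\rm loc}(\R_{\ge0};H^1),\qquad \sqrt{u_j}\,\nabla(Au)_j\in L^2(\R_{\ge0}\times\R^d).
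\]
Then \eqref{eq:conv} holds for some profile $U$, with $\E(u)=\frac12\int u\cdot Au\dd x$.
\end{thm}

For the classical degenerate Cahn--Hilliard equation, no smallness is needed.
\begin{thm}[Double well potentials]\label{thm:DW}
Let $n=1$, $S=[0,1]$ and $f=\frac12|p|^2+\Psi(z)$. In addition to Assumption~\ref{ass:f}, suppose that $\Psi>0$ on $(0,1)$ and $\Psi'(1)\ge0$. Then every dissipative solution satisfies \eqref{eq:conv}, where
\[
U(y)=\Big(C_0-\frac{c_1|y|^2}{2\Psi''(0)}\Big)_+
\]
is the Barenblatt profile of the same mass.
\end{thm}
This covers $\Psi(z)=z^2(1-z)^2$ with mobility $z(1-z)$. Formal asymptotics \cite{DD,LMS} predict that bulk diffusion persists in this model despite the degeneracy. By Theorem~\ref{thm:DW}, it eventually dissolves every droplet in the whole space.

We do not claim a rate for the convergence in \eqref{eq:conv}. If Assumption~\ref{ass:f}(iii) fails, other scalings occur, and we only give a decay bound, see Remark~\ref{rem:semi}.

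\subsection{Outline of the paper}
Section~\ref{sec:prelim} provides the entropy calculus, and Section~\ref{sec:decay} the decay of the energy. In Section~\ref{sec:ss}, we pass to self-similar variables. Sections~\ref{sec:prof} and~\ref{sec:barrier} contain the analysis of the profiles and the barrier estimate. The three theorems are proven in Section~\ref{sec:long}.

\section{Some analytical preliminaries}\label{sec:prelim}
Let $u$ be a dissipative solution. Assumption~\ref{ass:f}(iii) is not used in this section. Note that $|J_j|^2\le Cu_j\act$.

\begin{lemma}[Mass and second moment]\label{lem:mom}
The masses $\int u_j\dd x$ are constant in time, and $\Theta(t)=\sum_j\int|x|^2u_j(t)\dd x$ satisfies $\Theta(t)^{1/2}\le\Theta(0)^{1/2}+C\int_0^tD^{1/2}$.
\end{lemma}
\begin{proof}
For Lipschitz functions $\zeta$ of compact support,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\zeta^2u_j\Big|\le C\|\nabla\zeta\|_\infty\Big(D\int\zeta^2u_j\Big)^{1/2}.
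\]
Choose $\zeta=(1-|x|/R)_+$ and $\zeta=\min(|x|,(2R-|x|)_+)$, and let $R\to\infty$.
\end{proof}

We use an inequality of Lions--Villani type \cite{LV}. For $w\in H^2_{\rm loc}$ with values in $[0,S_a]$ and $\zeta\in C_c^\infty$,
\begin{equation}\label{eq:LV}
\Big\|\zeta^2\frac{|\nabla w|^2}{m_a(w)}\Big\|_2\le C\|\zeta^2\nabla^2w\|_2+C\big\|\zeta|\nabla\zeta|\nabla w\big\|_2.
\end{equation}
To see this, apply the Cauchy--Schwarz inequality in
\[
\int\zeta^4\frac{|\nabla w|^4}{(w+\delta)^2}=\int\frac{\dv(\zeta^4|\nabla w|^2\nabla w)}{w+\delta}
\]
for smooth $w\ge0$, do the same for $S_a-w$, and conclude by mollification and Fatou's lemma.

The next lemma is a local form of the entropy estimate of \cite{BF,EG,MZ}.
\begin{lemma}[Entropy calculus]\label{lem:ent}
\begin{enumerate}[(a)]
\item Let $u\in H^2_{\rm loc}(\R^d;S)$ and $J$ satisfy \eqref{eq:flux}, with $\act\in L^1$. Then, for $\chi\in C_c^\infty(\R^d)$,
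\begin{equation}\label{eq:prod}
\sum_a\int\chi\frac{J_a\cdot\nabla u_a}{m_a(u_a)}=-\sum_{k=1}^d\int\Big(\chi\,\nabla^2f(\xi_u)[\partial_k\xi_u,\partial_k\xi_u]+\partial_k\big(\nabla_pf(\xi_u)\big):(\partial_ku\otimes\nabla\chi)\Big).
\end{equation}
\item Let $\phi\in C([0,S_a])$ be $C^1$ and piecewise $C^2$ where $m_a>0$, with $|\phi''|\le C/m_a$. Then every dissipative solution satisfies, in distributions,
\begin{equation}\label{eq:chain}
\partial_t\phi(u_a)+\dv\big(\phi'(u_a)J_a\big)=\phi''(u_a)\,J_a\cdot\nabla u_a.
\end{equation}
Products with $J_a$ are understood to be zero where $m_a(u_a)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:LV}, $\nabla u\in L^4_{\rm loc}$. Hence \eqref{eq:flux} extends to compactly supported $\varphi\in H^1\cap L^4$. Take $\varphi=\chi\sum_ae_a\otimes\nabla u_a/(m_a(u_a)+\delta)$. By \eqref{eq:M},
\[
\chi\nabla u-\M(u)\varphi=\chi\sum_a\frac{\delta}{m_a(u_a)+\delta}\,q_a(u)\otimes\nabla u_a.
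\]
This tends to zero in $H^1$ as $\delta\to0$, by dominated convergence. Indeed, \eqref{eq:LV} provides a majorant, and $\nabla u_a$ and $\nabla^2u_a$ vanish a.e.\ where $m_a(u_a)=0$. So the left-hand side of \eqref{eq:prod} equals $\int\mu\cdot\dv(\chi\nabla u)$. Integrate by parts in the term with $\nabla_zf$, and interchange the two outer derivatives in the term with $\nabla_pf$.

(b) Suppose first that $\phi''$ is continuous with compact support. Mollify the continuity equation in $x$, apply the chain rule, and pass to the limit. The last step is justified since the mollified functions still obey $|J|^2\le C|u|\act$. In general, approximate $\phi''$ pointwise under the bound $C/m_a$. Dominated convergence applies, because $|\phi'|\le C(1+|\log m_a|)$, $|J_a|^2\le m_a\act$, and $|\nabla u_a|^2/m_a$ is locally integrable.
\end{proof}

Define $\psi_a$ by $\psi_a''=1/m_a-c_a/\sigma$ and $\psi_a(0)=\psi_a'(0)=0$. Then $\psi_a''$ is bounded near $0$, and $\psi_a'$ grows at most logarithmically at $S_a$. Distinguishing $u_a\le S_a/2$ from $u_a>S_a/2$, we obtain
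\begin{equation}\label{eq:psi}
|\psi_a(u_a)|\le C|u|^2,\qquad|\psi_a'(u_a)J_a|\le C|u|\sqrt{|u|\act}.
\end{equation}
The \emph{entropy} is $\mathcal H(u)=\sum_a\int\big(c_au_a\log u_a+\psi_a(u_a)\big)\dd x$. By Lemma~\ref{lem:mom} and H\"older's inequality, $\int|u|^\gamma$ is locally bounded in time for $\frac d{d+2}<\gamma<1$. So the entropy density and its flux are integrable in space. Letting $\chi\to1$ in Lemma~\ref{lem:ent} gives
\begin{equation}\label{eq:H}
\mathcal H(u(t_1))-\mathcal H(u(t_2))=\int_{t_1}^{t_2}\!\!\int\sum_k\nabla^2f(\xi_u)[\partial_k\xi_u,\partial_k\xi_u]\dd x\dd t.
\end{equation}

\section{Decay of the free energy}\label{sec:decay}
Let $\I(u)=\|\nabla u\|_{H^1}^2$. An integration by parts shows that $\int|\nabla u|^3\le C\int|u||\nabla u||\nabla^2u|$. H\"older's inequality and the embedding $H^1\subset L^{2+4/d}$ then yield
\begin{equation}\label{eq:cubic}
\int|\xi_u||\nabla u|^2\le C\|u\|_{d+2}\,\I(u),\qquad\int|\xi_u||u|^2\le C\|u\|_{d+2}\|u\|_{H^1}^2.
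\end{equation}
Moreover, $\|u\|_{d+2}\le C\|u\|_2^{2/(d+2)}$. We fix $\delta_0$ so small that for $\|u\|_2\le\delta_0$, the last term of \eqref{eq:f2} can be absorbed, both in \eqref{eq:H} and in the Taylor expansion of $\E$ at zero. From now on we assume \eqref{eq:alt}. A shift in time does not affect \eqref{eq:conv}, so we may suppose that for all times
\begin{equation}\label{eq:coerc}
\tfrac1C\|u\|_{H^1}^2\le\E(u)\le C\|u\|_{H^1}^2,\qquad\int_{t_1}^{t_2}\I(u)\dd t\le C\big(\mathcal H(u(t_1))-\mathcal H(u(t_2))\big).
\end{equation}

\begin{prop}\label{prop:decay}
Let $\alpha=\frac d{d+2}$. For all $t\ge1$,
\[
\E(u(t))+\int_{t/2}^tD\le Ct^{-\alpha},\qquad\Theta(t)\le Ct^{1-\alpha},\qquad\int_{t/2}^t\I(u)\le C.
\]
\end{prop}
\begin{proof}
Fix $T\ge1$, put $\Lambda=2+\sup_{t\le T}(1+t)^\alpha\E(u(t))$, and let $1\le t\le T$. By \eqref{eq:EI}, $\int_{t/2}^tD\le C\Lambda t^{-\alpha}$. Summation over dyadic intervals in Lemma~\ref{lem:mom} gives $\Theta(t)\le C\Lambda t^{1-\alpha}$.

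Let $\mathfrak m=\int c\cdot u$. Comparison with a Gaussian and Jensen's inequality show that
\[
-C-\tfrac d2\,\mathfrak m\log\Theta\le\mathcal H(u)\le C+\mathfrak m\log\|u\|_2^2.
\]
Since $\frac d2(1-\alpha)=\alpha$, the powers of $t$ cancel in
\[
\mathcal H(u(t/2))-\mathcal H(u(t))\le C+\mathfrak m\log\big(\|u(t/2)\|_2^2\,\Theta(t)^{d/2}\big)\le C\log\Lambda.
\]
Nash's inequality gives $\|u\|_2^2\le C\,\I(u)^\alpha$. As $\E(u)$ is bounded, it follows that $\E(u)\le C\,\I(u)^\alpha$. By monotonicity of the energy and \eqref{eq:coerc},
\[
t\,\E(u(t))^{1/\alpha}\le C\int_{t/2}^t\I(u)\le C\log\Lambda.
\]
Thus $\Lambda\le C(\log\Lambda)^\alpha$ with $C$ independent of $T$. So $\Lambda$ is bounded, and all claims follow.
\end{proof}

\begin{remark}\label{rem:semi}
In \cite{MZ}, where $d=1$, the density only has to satisfy $\nabla^2f[(\pi,\zeta),(\pi,\zeta)]\ge\lambda|\pi|^2$. In that generality, one still has
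\[
\E(u(t))\le C(t^{-1}\log t)^{1/3}\qquad\text{for }t\ge2.
\]
Indeed, let $\tilde\I$ be the spatial integral in \eqref{eq:H}. Since $\Theta(t)\le Ct$, we have $\int_0^t\tilde\I\le C\log t$. Put $G=\nabla f(\xi_u)$ and $Z=\int G\cdot\xi_u\ge\E(u)$. Convexity gives $\|G\|_2^2\le CZ$ and $\|\partial_xG\|_2^2\le C\tilde\I$. Using $\|\partial_xu\|_2\le C\|\partial_x^2u\|_2^{3/5}$, we find
\[
Z\le\|G\|_\infty\|u\|_1+\|G\|_2\|\partial_xu\|_2\le CZ^{1/4}\tilde\I^{1/4}+CZ^{1/2}\tilde\I^{3/10}.
\]
Hence $\E(u)\le C\tilde\I^{1/3}$, and the bound follows by monotonicity.
\end{remark}

\section{Passage to self-similar variables}\label{sec:ss}
Set $s=\log L(t)$, $y=x/L$ and $\eps=1/L=e^{-s}$. Define the following functions of $(s,y)$:
\[
v=L^du,\qquad\J=L^{2d+1}J,\qquad K=\J-v\otimes y,\qquad P=Av+cV.
\]
Then $\partial_sv+\dv K=0$. We also need the set of \emph{slopes}
\[
\mathcal B=\{b\in\R^n:\ b_j\,(Ab+c)_j=0\text{ for all }j\}.
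\]
For each $I\subset\{1,\dots,n\}$, there is exactly one vector $b=b(I)$ with $b_j=0$ for $j\notin I$ and $(Ab+c)_j=0$ for $j\in I$. These vectors exhaust $\mathcal B$, so $\mathcal B$ is finite.

The next proposition collects the dissipation and all error terms in a single function $g$.

\begin{prop}\label{prop:R}
There is a function $g\ge e^{-s/2}$, integrable on $\R_{\ge0}\times B_r$ for every $r>0$, such that the following holds.
\begin{enumerate}[(R1)]
\item $\|v(s)\|_2$, $\int(1+|y|^2)|v(s)|\dd y$ and $\int_s^{s+1}\|\nabla v\|_2^2$ are bounded uniformly in $s$.
\item $|K_j|^2\le v_jg$.
\item For all smooth vector fields $\varphi$ with compact support in $\R_{>0}\times\R^d$,
\[
\Big|\iint v_j\nabla P_j\cdot\varphi\Big|\le C\iint\Big(|\varphi|\sqrt{v_jg}+e^{-s/2}\big(|\varphi|+|\nabla\varphi|\big)g\Big).
\]
\item Let $b\in\mathcal B$, $w=v-bV$, $\eta\in(0,1]$ and $s_0\ge1$. For all smooth $\chi\ge0$ with compact support in $(s_0-1,s_0+1)\times B_r$,
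\[
\lambda\iint\chi|\nabla w|^2\le-\iint\chi\,(2Ab+c)\cdot(y\cdot\nabla)w+C_r\,\mathrm{Err},
\]
where $\mathrm{Err}=\iint\chi|\nabla v|\sqrt{g/\eta}+\iint\big(\chi+|\nabla_{s,y}\chi|\big)(\eta+g)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: bounds.} Put
\[
\xi=L^d\xi_u=(\eps\nabla v,v),\qquad f_s(\xi)=L^{2d}f(L^{-d}\xi),\qquad\mathcal A=L^{3d+2}\act,
\]
and $\E_*(s)=\int f_s(\xi)\dd y=L^d\E(u)$. Then $\int\mathcal A\dd y\dd s=L^dD\dd t$ and $\int|\nabla\xi|^2\dd y\dd s=\I(u)\dd t$. Proposition~\ref{prop:decay} gives (R1) and $\|\xi(s)\|_2\le C$. By the Gagliardo--Nirenberg inequality, $\int|\xi|^{2+2/d}\le C\|\nabla\xi\|_2$. Therefore
\begin{equation}\label{eq:X}
X:=|\xi|^2+|\xi|^{2+2/d}+|\nabla\xi|^2+\mathcal A\qquad\text{satisfies}\qquad\int_s^{s+1}\!\!\int X\le C.
\end{equation}
Further, $Y:=L^{-d}|\xi||\nabla v|^2$ is integrable on $\R_{\ge0}\times\R^d$. This follows from \eqref{eq:cubic} and Proposition~\ref{prop:decay}, because $\|u(t)\|_{d+2}$ decays like a power of $t$. We define
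\[
g=\sum_j\frac{|K_j|^2}{v_j}+e^{-s/2}(1+X)+Y.
\]
Then (R2) is trivial. Integrability of the first term is shown in Step 3.

\emph{Step 2: the flux.} We claim that for a.e.\ $s$ and all $\varphi\in W^{1,\infty}(\R^d;\R^d)$,
\begin{equation}\label{eq:star}
\Big|\int\big(c_j\J_j+v_j\nabla(Av)_j\big)\cdot\varphi\Big|\le C\eps\int\big(|\varphi|+|\nabla\varphi|\big)X.
\end{equation}
It suffices to consider smooth $\varphi$ of compact support. Observe that
\begin{equation}\label{eq:small}
|u|+\min(1,|\xi_u|)\le C\eps|\xi|^{1/d}.
\end{equation}
With $\nu=\nabla_zf_s(\xi)-\eps\dv\nabla_pf_s(\xi)$, relation \eqref{eq:flux} becomes
\[
c_j\int\J_j\cdot\varphi=\int\nu\cdot\dv\big((v_je_j+\mathsf r)\otimes\varphi\big),\qquad\mathsf r=c_jL^d\M(u)e_j-v_je_j.
\]
Here $|\mathsf r|\le C|u||v|$ and $|\nabla\mathsf r|\le C|u||\nabla v|$. By \eqref{eq:f1} and \eqref{eq:small}, both $|\nu-Av|$ and $|u||v|$ are bounded by $C\eps\sqrt X$. This proves \eqref{eq:star}. Property (R3) follows, since $c_j\J_j+v_j\nabla(Av)_j=c_jK_j+v_j\nabla P_j$.

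\emph{Step 3: a Lyapunov functional.} Let $R=e^{s/2}$. Put $V_R=V$ on $B_R$ and $V_R=R|y|-\frac12R^2$ outside of $B_R$. A direct calculation gives
\[
\partial_sV_R-y\cdot\nabla V_R\le-|\nabla V_R|^2.
\]
Take $\varphi=\nabla V_R$ in \eqref{eq:star} and sum over $j$:
\[
\sum_jc_j\int\J_j\cdot\nabla V_R\ge\frac d2\int_{B_R}v\cdot Av-C\eps R\int X.
\]
We have $|f_s(\xi)-\frac12v\cdot Av|\le C\eps X$. The inequality $|v|^2\le R|v|+R^{-2/d}|v|^{2+2/d}$ and (R1) give $\int_{|y|>R}|v|^2\le CR^{-1}+R^{-2/d}\int X$. Consequently,
\[
d\,\E_*\le\sum_jc_j\int\J_j\cdot\nabla V_R+e(s),\qquad e(s):=Ce^{-s/(2d)}\Big(1+\int X\Big),
\]
and $e$ is integrable by \eqref{eq:X}. The energy inequality says that $\E_*'\le d\,\E_*-\int\mathcal A$ in distributions, and $\mathcal A\ge\sum_jc_j|\J_j|^2/v_j$. Adding the evolution of the truncated moment, we arrive at
\[
\frac{\mathrm d}{\mathrm ds}\Big(\E_*+\int V_R\,c\cdot v\Big)\le-\sum_jc_j\int\frac{|\J_j-v_j\nabla V_R|^2}{v_j}+e(s).
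\]
The functional on the left is bounded, and $\J_j-v_j\nabla V_R=K_j$ on $B_R$. Hence $g$ is integrable on $\R_{\ge0}\times B_r$.

\emph{Step 4: proof of (R4).} In this step, constants may depend on $r$. Let $\eta'=\eta e^{-ds_0}$, so that $L^d\eta'$ is comparable to $\eta$ on the support of $\chi$. Define
\[
\phi_a(\sigma)=\psi_a(\sigma)+c_a\int_0^{\min(\sigma,\eta')}\log(\tau/\eta')\dd\tau,\qquad\Phi=L^d\sum_a\phi_a(u_a).
\]
Then $\phi_a''=1/m_a-c_a\sigma^{-1}\one_{\sigma>\eta'}$. In the new variables, \eqref{eq:chain} reads
\begin{equation}\label{eq:loc}
\partial_s\Phi+\dv\Big(\sum_a\phi_a'(u_a)\J_a-y\Phi\Big)=\sum_a\frac{\J_a\cdot\nabla v_a}{L^dm_a(u_a)}-\sum_jc_j\one_{u_j>\eta'}\nabla v_j\cdot\Big(y+\frac{K_j}{v_j}\Big).
\end{equation}
By \eqref{eq:psi} and \eqref{eq:small}, $\psi_a$ contributes at most $C\eps(1+X)$ to $|\Phi|$ and to $|\phi_a'\J_a|$. The logarithmic part contributes at most $C(\eta+\sqrt{\eta g})$, since $|\J_j|\le rv_j+\sqrt{v_jg}$.

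Now test \eqref{eq:loc} with $\chi$. The left-hand side is $O(\mathrm{Err})$. So is the term with $K_j$, by (R2). The indicator in the remaining term can be removed at the same cost: write $\one_{u_j\le\eta'}\nabla v_j=\nabla\min(v_j,L^d\eta')$ and integrate by parts. Finally, insert \eqref{eq:prod}, whose last term is bounded by $C\eps|\nabla\chi|X$ after rescaling. This yields
\begin{equation}\label{eq:loc2}
\iint\chi\Big(\sum_k\nabla^2f_s(\xi)[\partial_k\xi,\partial_k\xi]+c\cdot(y\cdot\nabla)v\Big)\le C\,\mathrm{Err}.
\end{equation}
Put $\beta_k=(0,y_kb)$. Applying \eqref{eq:f2} to $\partial_k\xi-\beta_k$ gives
\[
\nabla^2f_s[\partial_k\xi,\partial_k\xi]\ge\lambda|\partial_kw|^2-Cg+2\nabla^2f_s[\partial_k\xi,\beta_k]-\nabla^2f_s[\beta_k,\beta_k].
\]
In the last two terms, replace $\nabla^2f_s(\xi)$ by $\nabla^2f(0)$. By \eqref{eq:f1}, the error is at most $C\eps|\xi|(1+|\nabla\xi|)\le Cg$. The term containing $\eps\partial_k\nabla v$ is then $O(\mathrm{Err})$ after an integration by parts. Apart from $\lambda|\nabla w|^2$, what remains of the bracket in \eqref{eq:loc2} is
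\[
(2Ab+c)\cdot(y\cdot\nabla)v-|y|^2\,b\cdot Ab=(2Ab+c)\cdot(y\cdot\nabla)w,
\]
where we used $b\cdot(Ab+c)=0$.
\end{proof}

\section{Structure of the profiles}\label{sec:prof}
A \emph{path} is a Lipschitz map $z$ from an interval to $\R^n_{\ge0}$ with $z_j(Az'+c)_j=0$ a.e.\ for all $j$. Since $z_j'=0$ a.e.\ on $\{z_j=0\}$, we have $z'=b(I)$ a.e., where $I=\{j:z_j>0\}$.

\begin{lemma}\label{lem:path}
\begin{enumerate}[(a)]
\item There is a $\gamma>0$ with the following property. If a path on a bounded interval satisfies $z'=b\in\mathcal B$ outside a set of relative measure at most $\gamma$, then $z'=b$ on the middle half of the interval.
\item A path on a compact interval consists of finitely many affine pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a reduction. Suppose that on some interval $z_j>0$ for all $j\in I$, and let $\zeta$ collect the other components. The equations $(Az'+c)_j=0$ for $j\in I$ express $z'$ as an affine function of $\zeta'$. The other components of $Az'+c$ take the form $\tilde A\zeta'+\tilde c$, where the Schur complement $\tilde A$ is positive definite. Both $\zeta$ and $\zeta'$ are a.e.\ orthogonal to $\tilde A\zeta'+\tilde c$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm given by $\tilde A$. Then $h=\frac12\|\zeta\|^2$ is of class $C^{1,1}$, and a.e.
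\begin{equation}\label{eq:h}
h'=\langle\zeta,\zeta'\rangle=-\tilde c\cdot\zeta,\qquad h''=-\tilde c\cdot\zeta'=\|\zeta'\|^2.
\end{equation}

(a) By scaling, we may take the interval to be $(-2,2)$. Let $I=\{j:b_j\ne0\}$. For $j\in I$ and $|r|\le\frac32$, integration from the appropriate end point gives $z_j(r)\ge\frac12|b_j|-C\gamma>0$ if $\gamma$ is small. So \eqref{eq:h} holds on $(-\frac32,\frac32)$. Both $(-\frac32,-1)$ and $(1,\frac32)$ contain a set of positive measure on which $\zeta'=0$, and thus $h'=0$. Hence $\int_{-1}^1\|\zeta'\|^2=0$, which means that $z'=b$ on $(-1,1)$.

(b) It suffices to show that $z$ is affine on a one-sided neighborhood of any given point. We treat the right side of the point $0$; the left side is analogous. Let $I=\{j:z_j(0)>0\}$, so that $\zeta(0)=0$. By \eqref{eq:h},
\[
\Big(\frac hr\Big)''=\frac1r\Big\|\zeta'-\frac\zeta r\Big\|^2.
\]
As $\zeta$ is Lipschitz, $(h/r)'$ is bounded. So the right-hand side is integrable at $0$. Since $(\zeta/r)'=(\zeta'-\zeta/r)/r$, the oscillation of $\zeta/r$ on $(\rho,5\rho)$ tends to zero as $\rho\to0$, and so does the mean square oscillation of $z'$. But $z'$ takes only finitely many values. Hence it is constant on $(\rho,5\rho)$ outside a set of relative measure $o(1)$. By (a), $z'$ is constant on $(2\rho,4\rho)$ for all small $\rho$. These intervals overlap, and the claim follows.
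\end{proof}

Let $\mathcal P$ be the set of profiles with the masses of $u$. The symmetry argument in the next lemma is the one used in \cite{ACCL}.

\begin{lemma}\label{lem:prof}
The profiles in $\mathcal P$ are uniformly Lipschitz and vanish outside a fixed ball $B_{R_0-1}$. They are radial if $d\ge2$. On each ray from the origin, $U(y)=z(V(y))$ for a path $z$ with finitely many affine pieces.
\end{lemma}
\begin{proof}
At a.e.\ point, $\nabla U=b(I)\otimes y$ with $I=\{j:U_j>0\}$. So $U$ is locally Lipschitz, has no angular derivative, and is given by a path on each ray. Where $z\ne0$, the set $I$ is not empty, and
\[
(c\cdot z)'=-b(I)\cdot Ab(I)\le-1/C.
\]
Thus $z$ vanishes beyond $C|z(0)|$. Finally, $|z(0)|$ is bounded in terms of the masses because $|z'|\le C$.
\end{proof}

We regard profiles as functions of $r\in\Sigma$. For $d=1$, $r=y$ and $\Sigma=[-R_0,R_0]$. For $d\ge2$, $r=|y|$ and $\Sigma=[0,R_0]$. Subsets of $\Sigma$ are identified with the corresponding subsets of $\R^d$.

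A profile has the \emph{pattern} $\mathbf b=(b^1,\dots,b^l)\in\mathcal B^l$ if there are break points $\min\Sigma=r_0\le r_1\le\dots\le r_l=\max\Sigma$ such that
\[
U'(r)=r\,b^k\qquad\text{on the $k$th \emph{piece} }(r_{k-1},r_k).
\]
The set $\mathcal P_{\mathbf b}\subset\mathcal P$ of such profiles is closed under uniform convergence. These countably many sets cover $\mathcal P$.

The $k$th piece is a \emph{barrier} for species $j$ if $(Ab^k+c)_j\ne0$. On its barriers, $U_j$ vanishes. On the other pieces, $(AU+cV)_j$ is constant.

Suppose that all pieces of $U\in\mathcal P_{\mathbf b}$ are non-empty, and fix a point $\bar r_k\ne0$ in each piece. The points $\bar r_k$ that lie in barriers for species $j$ cut $\Sigma$ into intervals, which we call \emph{$j$-cells}.

\begin{lemma}[Rigidity]\label{lem:rigid}
In this situation, there is a $\kappa>0$ with the following property. Let $\tilde U\in\mathcal P_{\mathbf b}$ have break points with $|\tilde r_k-r_k|\le\kappa$. If $\int_Z\tilde U_j\dd y=\int_ZU_j\dd y$ for every $j$ and every $j$-cell $Z$, then $\tilde U=U$.
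\end{lemma}
\begin{proof}
Let $W=\tilde U-U$, and call the intervals between $r_k$ and $\tilde r_k$ \emph{layers}. Between layers, $W$ is constant. In the $k$th layer, $W'=\pm r(b^{k+1}-b^k)$, and $r$ does not change sign there if $\kappa$ is small. So each $W_j$ is monotone in each layer. It follows that $\|W\|_\infty\le C\|W\|_2$, with $C$ independent of $\kappa$.

Let $Z$ be a $j$-cell. Its pieces that are not barriers for $j$ are consecutive. They form one interval for $U$ and one for $\tilde U$, both possibly empty. On the intersection of these intervals, $(AW)_j$ equals a constant $\pi$ with $|\pi|\le C\|W\|_\infty$. On the rest of $Z$, $W_j$ vanishes outside the layers. As $\int_ZW_j=0$,
\[
\int_ZW_j(AW)_j=\int_ZW_j\big((AW)_j-\pi\big)\le C\kappa\|W\|_\infty^2.
\]
Summing over $Z$ and $j$, we get $\|W\|_2^2\le C\kappa\|W\|_2^2$. Hence $W=0$ for small $\kappa$.
\end{proof}

\begin{remark}[Continua of profiles]\label{rem:cont}
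Let $d$ be arbitrary, $n=3$, $c=(1,1,1)$ and
\[
A=\begin{pmatrix}1&2&0\\2&8&9\\0&9&21\end{pmatrix}.
\]
This matrix is positive definite, and
\[
b(\{1,3\})=(-1,0,-\tfrac1{21}),\quad b(\{1,2\})=(-\tfrac32,\tfrac14,0),\quad b(\{2,3\})=(0,-\tfrac{12}{87},\tfrac1{87}).
\]
So there are paths on which $I$ runs through $\{1,3\},\{1\},\{1,2\},\{2\},\{2,3\},\{3\},\emptyset$. They have four free parameters: $z_1(0)$, $z_3(0)$, the point where species $2$ appears, and the point where species $3$ reappears. The three masses depend smoothly on these parameters. By the constant rank theorem, there is a curve of radial profiles with fixed masses. Two uncoupled copies of the system give a two-parameter family. It contains a curve on which the limiting Lyapunov functional $\int(\frac12U\cdot AU+V\,c\cdot U)$ is constant as well.
\end{remark}

\section{The barrier estimate}\label{sec:barrier}
Fix a compact set $N\subset\R^d\setminus\{0\}$ and a slope $b\in\mathcal B$, and put $w=v-bV$. For $s\ge2$, $y\in N$ and $\rho\le1$, we call the cylinder $Q_\rho=Q_\rho(s,y)=(s-\rho,s+\rho)\times B_\rho(y)$ \emph{flat} if
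\[
\fint_{Q_\rho}|\nabla w|^2\le\theta\qquad\text{and}\qquad\rho\ge e^{-s/2}.
\]
The constant $\theta$ is chosen in the following lemma.

\begin{lemma}\label{lem:flat}
There are $\theta,\delta\in(0,1)$ and $C$ such that every flat cylinder $Q_\rho$ with $\rho\le\delta$ has the following properties.
\begin{enumerate}[(a)]
\item If $(Ab+c)_j\ne0$, then $\fint_{Q_\rho}v_j\le C\big(\rho+\fint_{Q_\rho}g\big)$.
\item If $\fint_{Q_\rho}g\le\delta\rho$, then the concentric cylinder $Q_{\rho/8}$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
The smallness of $\theta$ required below depends only on $d$, $A$, $c$ and $N$. Suppose that the claim fails for such a $\theta$. Then there are flat cylinders $Q_{\rho_k}(s_k,y_k)$ with $\rho_k\le1/k$ that all violate (a) with $C=k$, or all violate (b) with $\delta=1/k$.

Map these cylinders to the unit cylinder $Q_1$ by translation and dilation, and denote the new space variable by $\hat y$. Let $v^k,K^k,g^k$ be the transforms of $v/\rho_k$, $K/\rho_k$, $g/\rho_k$. Then $\partial_sv^k+\dv K^k=0$ and $|K_j^k|^2\le v_j^kg^k$. Along a subsequence, $y_k\to y_*\in N$ and $\nabla v^k\rightharpoonup G$ in $L^2(Q_1)$, with
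\begin{equation}\label{eq:G}
\fint_{Q_1}|G-b\otimes y_*|^2\le\theta.
\end{equation}
Since $\rho_k\ge e^{-s_k/2}$, (R3) gives for each test field $\varphi$ on $Q_1$ that
\begin{equation}\label{eq:R3k}
\Big|\iint v_j^k\,\big(A\nabla v^k+c\otimes(y_k+\rho_k\hat y)\big)_j\cdot\varphi\Big|\le C_\varphi\iint_{Q_1}\Big(\sqrt{v_j^kg^k}+g^k\Big).
\end{equation}

\emph{Step 1: compactness.} Fix $j$, let $a_k=1+\fint v_j^k$, and assume that $\fint g^k=o(a_k)$. Then $K_j^k/a_k\to0$ in $L^1(Q_1)$. The average of $v_j^k/a_k$ against a fixed spatial bump function is bounded in $L^1(-1,1)$, and its total variation in time tends to zero. So it is uniformly bounded. By Poincar\'e's inequality, $v_j^k/a_k$ is bounded in $L^2(-1,1;H^1(B_1))$.

By the Aubin--Lions--Simon lemma \cite[Cor.~4]{Simon}, a subsequence of $v_j^k/a_k$ converges in $L^2(Q_1)$ to a time independent function $\hat v_j\ge0$. Dividing \eqref{eq:R3k} by $a_k$, we obtain
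\begin{equation}\label{eq:lim}
\hat v_j\,(AG+c\otimes y_*)_j=0\quad\text{a.e.}
\end{equation}
If $a_k\to\infty$, then $\hat v_j\equiv1$.

\emph{Step 2: failure of (a).} In this case, $a_k\to\infty$ and $\fint g^k=o(a_k)$ for some $j$ with $(Ab+c)_j\ne0$. Then \eqref{eq:lim} and \eqref{eq:G} imply $|(Ab+c)_j||y_*|\le C\sqrt\theta$. This is false for small $\theta$.

\emph{Step 3: failure of (b).} Now $\fint g^k\to0$. Because $g\ge e^{-s/2}$, this implies $\rho_k/8\ge e^{-s_k/2}$ for large $k$. Step 1 applies to all $j$, and we may assume that for each $j$ the sequence $a_k$ converges or tends to infinity.

If it converges, then $v_j^k$ has a limit $z_j$, which is a positive multiple of $\hat v_j$, and $G_j=\nabla z_j$. In particular, $G_j=0$ a.e.\ where $\hat v_j=0$. Together with \eqref{eq:lim}, this shows that
\[
G=b(I)\otimes y_*\quad\text{a.e.},\qquad I=\{j:\hat v_j(\hat y)>0\}.
\]
So $G$ is independent of time, and it is the gradient of a Lipschitz function $z$ of the single variable $y_*\cdot\hat y$. For the indices with $a_k\to\infty$, choose the additive constant such that $z_j>0$. Then $z$ is a path on $(-|y_*|,|y_*|)$.

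By \eqref{eq:G} and the finiteness of $\mathcal B$, we have $z'=b$ on $(-\frac12|y_*|,\frac12|y_*|)$ outside a set of relative measure $C\theta\le\gamma$. Lemma~\ref{lem:path}(a) gives $G=b\otimes y_*$ on $Q_{1/4}$. In other words, the transforms of $\nabla w$ tend to zero weakly there.

Apply (R4) with $\eta=\kappa\rho_k$ and a rescaled cutoff that is supported in $Q_{\rho_k/4}$ and equals one on $Q_{\rho_k/8}$. Divide by $\rho_k^{d+1}$. The term linear in $\nabla w$ tends to zero, and hence
\[
\limsup_{k\to\infty}\fint_{Q_{\rho_k/8}}|\nabla w|^2\le C\limsup_{k\to\infty}\Big[\Big(\frac1\kappa\fint g^k\Big)^{1/2}+\kappa+\fint g^k\Big]=C\kappa.
\]
As $\kappa\in(0,1)$ is arbitrary, $Q_{\rho_k/8}$ is flat for large $k$. This is a contradiction.
\end{proof}

\begin{prop}[Barrier estimate]\label{prop:barrier}
Let $\rho_0\le\delta$, and assume that $Q_{\rho_0}(s,y)$ is flat for all $(s,y)\in[s_1,s_2]\times N$. If $(Ab+c)_j\ne0$, then
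\[
\int_{s_1}^{s_2}\!\!\int_N\big(v_j+|K_j|\big)\dd y\dd s\le C\int_{s_1-1}^{s_2+1}\!\!\int_{N+B_1}g\dd y\dd s,
\]
with $C$ independent of $s_1$ and $s_2$.
\end{prop}
\begin{proof}
Given $(s,y)$, run through the cylinders with this center and the radii $\rho_0,\rho_0/8,\rho_0/64,\dots$. Flatness requires $\rho\ge e^{-s/2}$, so there is a first cylinder that is not flat. Let $Q=Q_\rho(s,y)$ be its predecessor. By Lemma~\ref{lem:flat}(b), $\fint_Qg>\delta\rho$. Then Lemma~\ref{lem:flat}(a) gives
\[
\iint_Qv_j\le C\iint_Qg.
\]
The cylinders are balls for a norm on $\R^{d+1}$. By Besicovitch's covering theorem, countably many of the selected ones cover $[s_1,s_2]\times N$ with bounded overlap. This proves the estimate for $v_j$. Finally, $|K_j|\le v_j+g$ by (R2).
\end{proof}

\section{Long time asymptotics}\label{sec:long}
\subsection{Proof of Theorem~\ref{thm:main}}
Let $\dist$ be a metric for the weak topology on a closed ball of $L^2$ that contains the trajectory of $v$. Let $\omega$ be the set of limit points of $v(s)$ as $s\to\infty$. It is non-empty and compact.

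\emph{Step 1: limit points are profiles.} Let $s_i\to\infty$ and $v(s_i)\rightharpoonup U$. By (R1), (R2) and the integrability of $g$, the shifted fluxes $K(s_i+\cdot)$ tend to zero in $L^1((-1,1)\times B_r)$ for every $r$. The Aubin--Lions--Simon lemma gives
\begin{equation}\label{eq:window}
v(s_i+\cdot)\to U\quad\text{and}\quad\nabla v(s_i+\cdot)\rightharpoonup\nabla U\qquad\text{in }L^2((-1,1)\times\R^d).
\end{equation}
The tails are controlled by the second moment and by \eqref{eq:X}. In particular, no mass is lost. Passing to the limit in (R3), we find $U\in\mathcal P$. By Lemma~\ref{lem:prof}, weak and uniform convergence agree on $\omega$.

\emph{Step 2: a generic limit point.} By Baire's theorem, there are patterns $\mathbf b$ for which $\omega\cap\mathcal P_{\mathbf b}$ has non-empty interior relative to $\omega$. Choose one of minimal length. The finitely many shorter patterns define closed nowhere dense subsets of $\omega$. Removing them from that interior leaves a non-empty, relatively open set $O\subset\omega$.

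Consecutive slopes of $\mathbf b$ are distinct, and every profile in $O$ has only non-empty pieces. So the break points of such a profile are uniquely determined. They are continuous on $O$, since any limit of break points of a convergent sequence is a set of break points of the limit. Fix $U\in O$.

\emph{Step 3: $\omega=\{U\}$.} Choose points $\bar r_k$ as in Lemma~\ref{lem:rigid}, and compact intervals $N_k$, $N_k'$ with
\[
\bar r_k\in\operatorname{int}N_k,\qquad N_k\subset\operatorname{int}N_k',\qquad N_k'\subset(r_{k-1},r_k)\setminus\{0\}.
\]
Suppose that $\omega\ne\{U\}$. Choose $\varrho>0$ so small that $\omega_\varrho=\{\tilde U\in\omega:\dist(\tilde U,U)\le\varrho\}$ has the following properties:
\begin{itemize}
\item $\omega_\varrho\subset O$ and $\omega_\varrho\ne\omega$;
\item each $\tilde U\in\omega_\varrho$ has break points within $\kappa$ of those of $U$, and its $k$th piece contains $N_k'$.
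\end{itemize}
The trajectory is continuous, returns arbitrarily close to $U$, and leaves the $\varrho$-ball again. So there are $s_i<s_i'$ with $s_i\to\infty$ and
\[
v(s_i)\rightharpoonup U,\qquad\dist(v(s),U)\le\varrho\ \text{ on }[s_i,s_i'],\qquad v(s_i')\rightharpoonup\tilde U,\qquad\dist(\tilde U,U)=\varrho.
\]

We apply Section~\ref{sec:barrier} with $N=N_k$ and $b=b^k$. Fix $\rho_0\le\delta$ with $N_k+B_{2\rho_0}\subset N_k'$. We claim that for large $i$, all cylinders $Q_{\rho_0}$ with center in $[s_i,s_i']\times N_k$ are flat. Indeed, let $s_i''\in[s_i,s_i']$ be arbitrary. Along a subsequence, $v(s_i'')$ converges to an element of $\omega_\varrho$, whose gradient is $b^k\otimes y$ on $N_k'$. By \eqref{eq:window}, $\nabla w(s_i''+\cdot)\rightharpoonup0$ on $(-1,1)\times N_k'$. Use (R4) with a fixed cutoff, and let first $i\to\infty$ and then $\eta\to0$. This shows that the convergence is locally strong, and proves the claim.

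If the $k$th piece is a barrier for species $j$, Proposition~\ref{prop:barrier} now gives
\begin{equation}\label{eq:noflux}
\int_{s_i}^{s_i'}\!\!\int_{N_k}|K_j|\le C\int_{s_i-1}^\infty\int_{B_{R_0+1}}g\longrightarrow0,
\end{equation}
however long the intervals $[s_i,s_i']$ are.

Let $Z$ be a $j$-cell. If $Z$ reaches $|y|=R_0$, then it lies in an outermost piece, and $U_j=\tilde U_j=0$ on $Z$. Otherwise, choose $\varphi\in C_c^\infty(\R^d)$ that equals $\one_Z$ outside of the sets $N_k$ at which $Z$ is cut off. On these sets, $U_j$ and $\tilde U_j$ vanish. Thus \eqref{eq:noflux} yields
\[
\int_Z(\tilde U_j-U_j)=\int\varphi\,(\tilde U_j-U_j)=\lim_{i\to\infty}\int_{s_i}^{s_i'}\!\!\int\nabla\varphi\cdot K_j=0.
\]
By Lemma~\ref{lem:rigid}, $\tilde U=U$. This contradicts $\dist(\tilde U,U)=\varrho$. Hence $v(s)\rightharpoonup U$ as $s\to\infty$.

\emph{Step 4: strong convergence.} Let $\E_\infty=\frac12\int U\cdot AU$. By \eqref{eq:window} and $|f_s(\xi)-\frac12v\cdot Av|\le C\eps X$, we have $\fint_{s-\tau}^s\E_*\to\E_\infty$ for each $\tau\in(0,1)$. The energy inequality gives $\E_*(s)\le e^{d\tau}\fint_{s-\tau}^s\E_*$. Therefore $\limsup_{s\to\infty}\E_*(s)\le\E_\infty$.

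On the other hand, $\xi(s)\rightharpoonup\xi_*:=(0,U)$ in $L^2$. By Taylor's formula and \eqref{eq:f2},
\[
\E_*(s)\ge\int\big(f_s(\xi_*)+\nabla f_s(\xi_*)\cdot(\xi-\xi_*)\big)+\frac\lambda2\|\xi-\xi_*\|_2^2-CL^{-d}\int(|\xi|+|U|)|v-U|^2.
\]
The first integral tends to $\E_\infty$. By \eqref{eq:cubic}, the last term is $O(\|u\|_{d+2}+L^{-d})$. So $\xi(s)\to\xi_*$ in $L^2$ and $\E_*(s)\to\E_\infty$. Convergence in $L^1$ follows from (R1), and the properties of $U$ from Lemma~\ref{lem:prof}.\qed

\subsection{Proof of Theorem~\ref{thm:BT}}
Put $f(z)=\frac12z\cdot Az$, $m_j(\sigma)=\sigma/c_j$ and $J_j=-m_j(u_j)\nabla(Au)_j$. By hypothesis, $\act$ is integrable, and Lemma~\ref{lem:mom} holds.

We first derive \eqref{eq:EI}. Let $\vartheta$ be smooth, equal to the identity on $[0,1]$ and constant on $[2,\infty)$, with $0\le\vartheta'\le1$. The mollification argument of Lemma~\ref{lem:ent}(b) applies to $k\vartheta(f(u)/k)$, and gives in distributions
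\[
\frac{\mathrm d}{\mathrm dt}\int k\,\vartheta(f/k)=-\int\vartheta'(f/k)\,\act+\frac1k\int\vartheta''(f/k)\sum_j(Au)_jJ_j\cdot\nabla\big(f(u)\big).
\]
Since $\nabla(f(u))=-\sum_jc_jJ_j$, the last term is bounded by $C\int_{\{f(u)\ge k\}}\act$. Letting $k\to\infty$ gives equality in \eqref{eq:EI} for a.e.\ $t_1,t_2$. The inequality for all $t_2$ follows by lower semicontinuity.

Identity \eqref{eq:prod} now holds pointwise. Lemma~\ref{lem:ent}(b) remains valid, with the majorant $\sum_j|\nabla u_j||\nabla(Au)_j|$ for its right-hand side. Since $\sigma(1+\log^2\sigma)\le C(\sigma^\gamma+\sigma^2)$, we obtain \eqref{eq:H} for a.e.\ $t_1,t_2$. By monotonicity of the energy, this is enough for Proposition~\ref{prop:decay}, with $\I(u)=\|\nabla u\|_2^2$ and with $L^2$ in place of $H^1$ in \eqref{eq:coerc}.

Sections~\ref{sec:ss}--\ref{sec:barrier} and the preceding proof apply with $\xi=v$ and $Y=0$. Boundedness of $u$ was used there only to estimate $\psi_a$, $\mathsf r$, $\nu-Av$ and the terms with $C_f$, all of which now vanish.\qed

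\subsection{Proof of Theorem~\ref{thm:DW}}
For $n=1$, a path has slope $-c_1/A$ until it reaches zero, and then it stays there. So the Barenblatt profile is the only profile of given mass. By Theorem~\ref{thm:main}, it suffices to show that $\|u(t)\|_2\to0$. Assume the contrary.

\emph{Step 1: a stationary limit.} On unit cubes $Q$, one has $\|u\|_{L^2(Q)}^2\le\kappa\|\nabla u\|_{L^2(Q)}^2+C_\kappa\|u\|_{L^1(Q)}^2$ for every $\kappa>0$. Summing over a lattice, we find $t_k\to\infty$ and unit cubes with centers $x_k$ on which the mass of $u(t_k)$ is bounded below.

Consider $u(t_k+\cdot,x_k+\cdot)$ on $(0,1)\times\R^d$. These functions are bounded in $L^\infty(0,1;H^1)$, and their dissipation and fluxes tend to zero. They are also bounded in $L^2(0,1;H^2_{\rm loc})$: use Lemma~\ref{lem:ent} with $\phi''=1/m_a$ and $\chi=\zeta^2$, and note that $\phi$ and $\sqrt{m_a}\,\phi'$ are bounded. A subsequence converges in $C([0,1];L^2_{\rm loc})\cap L^2(0,1;H^1_{\rm loc})$. Its limit is a time independent function $w\ne0$ in $L^1\cap H^1\cap H^2_{\rm loc}$ that satisfies \eqref{eq:flux} with $J=0$ and $\mu=\Psi'(w)-\Delta w$.

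\emph{Step 2: the sign of $\mu$.} By \eqref{eq:prod}, $\Delta|\nabla w|^2\ge-C|\nabla w|^2$ in distributions. The mean value inequality shows that $\nabla w$ is bounded. So $w$ is Lipschitz and tends to zero at infinity. On each component $\Omega$ of $\{0<w<1\}$, $\mu$ equals a constant $\mu_\Omega$. If $\Omega$ contains a half space, then $\mu_\Omega=0$.

Suppose that $w(x_0)=0$ at some $x_0\in\partial\Omega$. Near $x_0$, the function $\hat w=w\one_\Omega$ satisfies $\Delta\hat w=\one_\Omega\Delta w$. To see this, replace $w$ by a smooth truncation that vanishes where $w\le\delta$, and let $\delta\to0$ using \eqref{eq:LV}. If $\mu_\Omega\ge0$, then $-\Delta\hat w+C\hat w\ge0$, in contradiction to the strong maximum principle. Hence $\mu_\Omega<0$. The same argument for $(1-w)\one_\Omega$, with $\Psi'(1)\ge0$, shows that $\mu_\Omega>0$ if $w=1$ somewhere on $\partial\Omega$.

Assume that the compact set $\{w=1\}$ is not empty. Choose a point $x^*$ in it with maximal first coordinate, and let $H=\{x_1>x_1^*\}$. The points of $H$ close to $x^*$ lie in a component $\Omega$ with $\mu_\Omega>0$. Then $w$ has no zero on $\partial\Omega$, so $H\subset\Omega$ and $\mu_\Omega=0$. This is a contradiction.

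Thus $\max w<1$. Each component either has a zero of $w$ on its boundary or equals $\R^d$. Therefore $\mu w\le0$. Moreover, $\mu w$ is integrable, since an integration by parts bounds $\int\chi\mu w$ uniformly along cutoffs $\chi\to1$.

\emph{Step 3: a Pohozaev identity.} As $\max w<1$, \eqref{eq:flux} implies $\int\mu\dv(w\varphi)=0$ for all test fields $\varphi$. This means that the integrable tensor
\[
T=\big(\mu w-\Psi(w)-\tfrac12|\nabla w|^2\big)\mathrm{Id}+\nabla w\otimes\nabla w
\]
is divergence free. Hence $\int T=0$. For $d\ge2$ this is impossible, because $\operatorname{tr}T\le-d\,\Psi(w)$. For $d=1$ we get $T\equiv0$. At a maximum point of $w$, this gives $\mu w=\Psi(w)>0$, which is impossible as well.\qed

\appendix
\section{Existence of dissipative solutions}
The arguments in this appendix are of a standard type, compare \cite{AGS,EG,MZ}. They do not use Assumption~\ref{ass:f}(iii).

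\begin{prop}\label{prop:ex}
For every $u^0\in H^1(\R^d;S)$ with $\int(1+|x|^2)|u^0|<\infty$, there is a dissipative solution with $u(0)=u^0$.
\end{prop}
\begin{proof}
We work on the torus of side length $\ell$, with the datum cut off at scale $\ell$. Put $\delta=\ell^{-d-2}$ and
\[
\mathbf G(z)=\sum_a\frac{e_ae_a^{\mathrm T}}{m_a(z_a)+\delta}.
\]
Given a step $\tau>0$ and the previous iterate $\bar u$, minimize $\frac\tau2\int J:\mathbf G(\bar u)J+\E(u)$ over all $J\in L^2$ such that $u=\bar u-\tau\dv J$ lies in $H^1$ and takes values in $S$. A minimizer exists by the direct method. We use three kinds of variations.

(i) Replace $J$ by $(1-\theta)J$. Assumption~\ref{ass:f}(ii) and $\|u-\bar u\|_2^2\le\tau\|J\|_2\|\nabla(u-\bar u)\|_2$ give
\[
(1-C\tau)\,\tau\int J:\mathbf G(\bar u)J\le\E(\bar u)-\E(u).
\]

(ii) Replace $u$ by $e^{\theta\Delta}u$, and $J$ by $J-\tau^{-1}\int_0^\theta\nabla e^{r\Delta}u\dd r$. This gives
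\[
\tfrac1C\|\nabla^2u\|_2^2\le C\|\nabla u\|_2^2-\int J:\mathbf G(\bar u)\nabla u.
\]

(iii) Adding divergence free fields to $J$ shows that $\mathbf G(\bar u)J=-\nabla\tilde\mu$ for some $\tilde\mu\in H^1$. By \eqref{eq:M}, $u+\theta\M(u)\zeta$ is admissible for small $|\theta|$ if $\zeta$ is smooth and $\int\M(u)\zeta=0$. After adding a constant to $\tilde\mu$, we thus have $\M(u)(\mu-\tilde\mu)=0$. So at a.e.\ point, $\mu-\tilde\mu$ is a combination of those $e_a$ with $m_a(u_a)=0$. For these, both $\M(u)e_a$ and its gradient vanish a.e. Hence
\begin{equation}\label{eq:fluxd}
\int\big(\M(u)\mathbf G(\bar u)J\big):\varphi=\int\mu\cdot\dv\big(\M(u)\varphi\big).
\end{equation}

Mass is conserved, and $f\ge|p|^2/C-C|z|$. For fixed $\ell$, (i) and (ii) therefore bound the interpolants in $L^\infty(H^1)\cap L^2_{\rm loc}(H^2)$, and the fluxes in $L^2$. As $\tau\to0$, a subsequence converges strongly in $L^2_{\rm loc}(H^1)$, and $\mu$ converges weakly. The limit satisfies \eqref{eq:fluxd} with $\bar u=u$, the energy inequality with dissipation $\int J:\mathbf G(u)J$, and the time integrated form of (ii).

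These estimates are uniform in $\ell$. Indeed, $\delta\int|x|^2\le C$ on the torus, so the second moment is controlled as in Lemma~\ref{lem:mom}. Next, $\int J:\mathbf G(u)\nabla u$ is the time derivative of $\sum_a\int h_a^\delta(u_a)$, where $(h_a^\delta)''=1/(m_a+\delta)$ and $h_a^\delta(0)=h_a^\delta(S_a)=0$. The bound $|h_a^\delta(\sigma)|\le C\sigma(1+|\log\sigma|)$ then gives the $H^2$ estimate. By \eqref{eq:M},
\[
J-\M(u)\mathbf G(u)J=\sum_a\frac{\delta}{m_a(u_a)+\delta}\,q_a(u)\otimes J_a=O(\sqrt\delta)\quad\text{in }L^2.
\]
We can now let $\ell\to\infty$ in the same way, and obtain \eqref{eq:flux}. The moment bound controls the tails in $L^2$, and interpolation with $H^2$ controls them in $H^1$. So the energies converge for a.e.\ $t$ along a subsequence. The dissipation is jointly convex in $(u,J)$, hence lower semicontinuous. This gives \eqref{eq:EI} for a.e.\ $t_1,t_2$, and then for all $t_2$ by lower semicontinuity of $\E$.
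\end{proof}

\begin{prop}
The solutions constructed in case (A) of \cite{MZ}, with $S^\ell=0$, are dissipative.
\end{prop}
\begin{proof}
Here $d=1$. Let $u_\tau$ be the discrete solutions in the transport metric $\mathbf W_\M$. By \cite[Sects.~4 and~6]{MZ}, each minimizer of a step of the scheme lies in $H^2$. Moreover, $u_\tau$ is bounded in $L^\infty(H^1)\cap L^2_{\rm loc}(H^2)$, has locally bounded second moments, and converges to $u$ in $L^2_{\rm loc}(H^1_{\rm loc})$. As above, we may assume that $\E(u_\tau(t))\to\E(u(t))$ for a.e.\ $t$.

Let $\tilde u_\tau$ be De Giorgi's variational interpolant. By \cite[Lemmas~3.1.3 and~3.2.2]{AGS}, $\mathbf W_\M(\tilde u_\tau,u_\tau)\le C\sqrt\tau$, and between grid points
\begin{equation}\label{eq:DG}
\E(u_\tau(t_2))+\frac12\int_{t_1}^{t_2}\big(|u_\tau'|^2+G_\tau^2\big)\dd t\le\E(u_\tau(t_1)).
\end{equation}
Here $|u_\tau'|$ is the discrete speed, and $G_\tau$ is an upper bound for the metric slope $|\partial\E|(\tilde u_\tau)$.

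Join consecutive iterates by almost optimal curves from the definition of $\mathbf W_\M$. Their fluxes have a weak limit $J$ with $\partial_tu+\partial_xJ=0$ and
\[
\int_{t_1}^{t_2}D\le\liminf_{\tau\to0}\int_{t_1}^{t_2}|u_\tau'|^2.
\]
The weak formulation of \cite{MZ} yields \eqref{eq:flux} whenever $\varphi$ is the derivative of a test function. Such $\varphi$ are dense in $H^1(\R)$, so \eqref{eq:flux} holds in general.

Next, let $w\in H^2$ have finite energy and slope. Let $F$ be smooth, with each $F_j$ compactly supported in $\{m_j(w_j)>0\}$. The straight line from $w$ to $w+\theta\partial_xF$ shows that
\[
\Big|\int\mu\cdot\partial_xF\Big|\le|\partial\E|(w)\Big(\sum_j\int\frac{F_j^2}{m_j(w_j)}\Big)^{1/2}.
\]
Approximate $F_j=(m_j(w_j)-\delta)_+\varphi_j$ in $H^1$, and let $\delta\to0$:
\begin{equation}\label{eq:slope}
\Big|\int\mu\cdot\partial_x\big(\M(w)\varphi\big)\Big|\le|\partial\E|(w)\Big(\int\varphi\cdot\M(w)\varphi\Big)^{1/2}.
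\end{equation}
By the Riesz theorem, $w$ has a flux in the sense of \eqref{eq:flux} with $\int\act\le|\partial\E|(w)^2$. Now \eqref{eq:prod} with $\chi=\zeta^4$ and \eqref{eq:LV} bound $w$ in $H^2_{\rm loc}$ in terms of $\|w\|_{H^1}$ and $|\partial\E|(w)$.

Fix $t$ with $\liminf_\tau G_\tau(t)<\infty$. Along a subsequence realizing this lower limit, $\tilde u_\tau(t)\rightharpoonup u(t)$ in $H^2_{\rm loc}$, so \eqref{eq:slope} passes to the limit. Thus $D(t)\le\liminf_\tau G_\tau(t)^2$ for a.e.\ $t$. Fatou's lemma in \eqref{eq:DG} gives \eqref{eq:EI}.
\end{proof}

\end{document}
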